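\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{corollaryresult}[result]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title[Isotropy-maximal actions \& $\Ric_k>0$]{Optimal intermediate Ricci curvature for isotropy-maximal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

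\begin{document}

\begin{abstract}
We extend the maximal symmetry rank classification from $\Ric_2>0$ to $\Ric_k>0$, for all $k$ and in all dimensions, among isotropy-maximal torus actions on closed, simply connected manifolds that preserve some metric of non-negative sectional curvature. For each such action we compute the least $k$ for which there is an invariant metric with $\Ric_k>0$. We also compute the least $k$ for which that metric can be chosen non-negatively curved. Only spheres and complex projective spaces occur for $k<n/2$. At $k=n/2$ one further family appears, in every dimension $n$ divisible by four. The optimal rank bound in this class runs from $\lfloor\frac{n+1}{2}\rfloor$ to $\lfloor\frac{2n}{3}\rfloor$ as $k$ increases.
\end{abstract}

\maketitle

\section{Introduction}

Grove and Searle showed that a torus acting effectively and isometrically on a closed, positively curved $n$-manifold has rank at most $\lfloor\frac{n+1}{2}\rfloor$. They also showed that the only simply connected manifolds attaining this rank are $S^n$ and $\CP^{n/2}$ \cite{GS}. This article concerns what becomes of their classification along the scale of curvature conditions that leads from positive sectional curvature to positive Ricci curvature.

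\begin{definition}
Let $1\leq k\leq n-1$. A Riemannian $n$-manifold has \textit{positive $k^{\mathrm{th}}$-intermediate Ricci curvature}, written $\Ric_k>0$, if $\sum_{j=1}^k\sec(u,e_j)>0$ whenever $u,e_1,\dots,e_k$ are orthonormal.
\end{definition}

The main theorem of Mouill\'e \cite{Mou} treats $k=2$. The rank bound is unchanged, and a simply connected manifold attaining it is a sphere if $n$ is odd. If $n$ is even, $n\neq6$, and $b_2\leq1$, then it is diffeomorphic to $S^n$ or homeomorphic to $\CP^{n/2}$. Kennard and Mouill\'e \cite{KM} removed the assumption on $b_2$ for $n\geq8$. The cases they left open are connected sums $\CP^2\#\cdots\#\CP^2$ and $6$-manifolds with $\chi=0$. For $k\geq3$, the rank is at most $\lfloor\frac{n+k}{2}\rfloor-1$ \cite{Mou}, and the rigidity results of \cite{KM} assume that the topology in low degrees is that of a sphere or a projective space.

We treat every $k$ at once, with necessary and sufficient conditions, for the following class of actions.

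\begin{definition}
An effective action of a torus $T^r$ on a connected manifold $M^n$ is \textit{isotropy-maximal} if some isotropy group has dimension $n-r$, the largest possible value. We call an action on a closed, simply connected manifold \textit{admissible} if it is isotropy-maximal and preserves some metric with $\sec\geq0$.
\end{definition}

Admissibility is a condition on the action alone. The metrics with $\Ric_k>0$ considered below may have negative sectional curvatures, and in some cases they must.

Admissible actions have linear models. Let
\[
Z=S^{n_1}\times\dots\times S^{n_p},\qquad n_i\geq3,
\]
where $S^{2a+1}\subset\C^{a+1}$ and $S^{2a}\subset\C^a\oplus\R$ are unit spheres. Let $\widehat T$ be the torus that rotates all the complex coordinates, and let $H\subset\widehat T$ be a subtorus acting freely on $Z$. Then the action of $T=\widehat T/H$ on $Z/H$ is admissible. Conversely, Escher and Searle \cite{ES}, extending work of Wiemeler \cite{Wie}, proved that every admissible action is equivariantly diffeomorphic to one of these. Here and below, actions are identified up to automorphisms of the torus.

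Write $Z^{(i)}$ for the product of all the factors of $Z$ other than $S^{n_i}$, and set
\begin{align*}
\ep_i&=\text{the dimension of the kernel of the $H$-action on $Z^{(i)}$},\\
\delta_i&=\text{the largest dimension of an isotropy group of the $H$-action on $Z^{(i)}$}.
\end{align*}
These numbers can be read off from the weights of $H$, and $0\leq\ep_i\leq\delta_i\leq1$. Our main result is the following.

\begin{result}\label{result:main}
Let $T$ act admissibly on $M^n$, write $M=Z/H$ as above, and let $1\leq k\leq n-1$.
\begin{enumerate}
\item There is a $T$-invariant metric with $\Ric_k>0$ if and only if
\[
k\geq n+1-\min_i\,(n_i-\ep_i).
\]
\item There is a $T$-invariant metric with both $\Ric_k>0$ and $\sec\geq0$ if and only if
\[
k\geq n+1-\min_i\,(n_i-\delta_i).
\]
\end{enumerate}
\end{result}

The quotient of the product metric realizes the value in Part (2). Part (1) says exactly when another invariant metric does better, and shows that the gain is never more than one.

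This gain determines where rigidity first fails. For $a\geq1$ and $1\leq i,j\leq a$, let $X^{4a}_{i,j}$ be the quotient of $S^{2a+1}\times S^{2a+1}$ by the $2$-torus whose element $(s,t)$ multiplies the complex coordinates by
\begin{equation}\label{eq:X}
\big(\underbrace{s,\dots,s}_{i},\underbrace{st,\dots,st}_{a+1-i}\,;\ \underbrace{t,\dots,t}_{j},\underbrace{s^2t,\dots,s^2t}_{a+1-j}\big).
\end{equation}
This manifold has $b_2=2$ and an effective $T^{2a}$-action with fixed points.

\begin{result}\label{result:half}
Let $T$ act admissibly on $M^n$, and let $1\leq k\leq n/2$. There is a $T$-invariant metric with $\Ric_k>0$ if and only if $M$ is equivariantly diffeomorphic to one of the following:
\begin{enumerate}
\item $S^n$ or $\CP^{n/2}$ with a linear action;
\item a manifold $X^{4a}_{i,j}$, where $n=2k=4a$.
\end{enumerate}
In the second case, every invariant metric with $\Ric_{n/2}>0$ has a plane of negative curvature.
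\end{result}

For comparison, the product metric on $\CP^a\times\CP^a$ has $\Ric_k>0$ only for $k\geq n/2+1$. The first member of the family is $X^4_{1,1}=\CP^2\#\CP^2$, one of the cases left open in \cite{Mou,KM}.

Theorem \ref{result:main} also gives the optimal rank bound in this class for every pair $(n,k)$.

\begin{corollaryresult}\label{result:rank}
Let $1\leq k\leq n-1$, and let $\mu$ be the smallest odd integer greater than $n-k$. If an admissible $T^r$-action on $M^n$ preserves a metric with $\Ric_k>0$, then
\[
r\leq\left\lfloor\frac{n}{2}+\frac{n}{2\mu}\right\rfloor .
\]
For all $n$ and $k$, equality is attained by a product of round spheres.
\end{corollaryresult}

The bound equals $\lfloor\frac{n+1}{2}\rfloor$ for $k\leq n/2$ and $\lfloor\frac{2n}{3}\rfloor$ for $k\geq n-2$. The non-negatively curved metric in the definition of admissibility cannot be dropped here. Indeed, Reiser \cite{Rei} constructed simply connected examples with $\Ric>0$ and $r=n-2$ in all dimensions $n\geq4$.

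Finally, we return to $k=2$. Here isotropy-maximality need not be assumed, and no dimension or Betti number has to be excluded.

\begin{result}\label{result:two}
Let a torus of rank $\lfloor\frac{n+1}{2}\rfloor$ act effectively on a closed, simply connected manifold $M^n$ with $n\geq3$. Suppose it preserves a metric with $\Ric_2>0$ and a possibly different metric with $\sec\geq0$. Then $M$ is diffeomorphic to
\[
S^n,\qquad \CP^{n/2},\qquad \CP^2\#\CP^2,\qquad\text{or}\qquad S^3\times S^3,
\]
and each of these occurs. The two metrics can be chosen equal in every case except $\CP^2\#\CP^2$.
\end{result}

One would like to have Theorem \ref{result:two} without the non-negatively curved metric, and we have not been able to prove this. In particular, we do not decide whether a connected sum of three or more copies of $\CP^2$ has a $T^2$-invariant metric with $\Ric_2>0$. Nor do we know whether Corollary \ref{result:rank} holds for actions that preserve a metric with $\sec\geq0$ but are not isotropy-maximal.

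The proof of Theorem \ref{result:main} has two halves. The lower bounds on $k$ come from Frankel's second variation argument, adapted to $\Ric_k>0$ by Kenmotsu and Xia \cite{KX}. The gain of one direction from a Killing field is the idea behind the connectedness principles of Wilking \cite{Wil03} and Mouill\'e \cite{Mou}, which Kennard and Mouill\'e applied in dimension four \cite{KM}. For Part (2) we add a concavity argument in the style of \cite{GS}.

The upper bounds come from a conformal change of the quotient metric. First-order conformal deformations of non-negatively curved metrics were used by Wilking \cite{Wil02} and by Bettiol \cite{Bet14,Bet17}. What makes the method sharp here is that a single explicit function removes all the zeros of $\Ric_k$, for every model, down to the value of $k$ at which Frankel's argument applies. Metrics with $\Ric_2>0$ and less symmetry are known on $S^2\times S^2$ \cite{Mou} and on $\CP^2\#\overline{\CP}{}^2$ \cite{CGLPS}, so the invariance in Theorem \ref{result:main} is essential.

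\subsection{Organization}
Section \ref{sec:examples} computes the two values of $k$ in several families. Section \ref{sec:disjoint} proves the lower bounds in Theorem \ref{result:main}, and Section \ref{sec:deform} constructs the metrics. Theorem \ref{result:half} and Corollary \ref{result:rank} are proved in Section \ref{sec:class}, and Theorem \ref{result:two} in Section \ref{sec:two}.

\section{Examples}\label{sec:examples}

We first fix notation for a model $M^n=Z/H$. Let $\ell=\dim H$, let $r=\dim T$, and let $o$ be the number of odd-dimensional factors of $Z$. Then
\begin{equation}\label{eq:dims}
n=\sum_i n_i-\ell,\qquad 2r-n=o-\ell .
\end{equation}
We denote the two values in Theorem \ref{result:main} by
\[
k_0=n+1-\min_i\,(n_i-\ep_i),\qquad k_+=n+1-\min_i\,(n_i-\delta_i).
\]

Every product of factors of $Z$ has a $\widehat T$-orbit whose dimension is the number of its odd-dimensional factors. To find one, take a coordinate circle in each odd sphere and a pole in each even sphere. Hence:
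\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{a subgroup of $\widehat T$ acting freely on a product of factors of $Z$ has dimension at most the number of odd spheres in that product.}
\end{equation}
In particular, $\ell\leq o$. An isotropy group of $H$ on $Z^{(i)}$ acts freely on $S^{n_i}$. Thus $\delta_i\leq1$, and $\delta_i=0$ when $n_i$ is even.

\begin{example}\label{ex:product}
If $p=1$, then $M$ is $S^n$ or $\CP^{n/2}$, and $k_0=k_+=1$. If $H$ is trivial, then $k_0=k_+=n+1-\min_i n_i$. So no metric on a product of spheres that is invariant under the full torus improves on the product metric.
\end{example}

\begin{example}
Let a circle act on $S^{2a+1}\times S^{2a+1}$ by the Hopf action on the first factor and with weights $w_0,\dots,w_a$ on the second. The quotient is an $S^{2a+1}$-bundle over $\CP^a$, and
\[
(k_0,k_+)=
\begin{cases}
(2a+2,\,2a+2)&\text{if all the $w_j$ vanish},\\
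(2a+1,\,2a+2)&\text{if some, but not all, vanish},\\
(2a+1,\,2a+1)&\text{if none vanishes}.
\end{cases}
\]
\end{example}

\begin{example}\label{ex:X}
A $2$-torus acts freely on a product of two odd spheres exactly when each weight on the first factor and each weight on the second together form a basis of the weight lattice. This holds for \eqref{eq:X}. On each factor the weights have rank two, so $\ep_1=\ep_2=0$. Each coordinate circle has one-dimensional isotropy, so $\delta_1=\delta_2=1$. Therefore $X^{4a}_{i,j}$ has
\[
k_0=2a,\qquad k_+=2a+1 .
\]
These manifolds belong to the quasitoric manifolds with $b_2=2$ studied in \cite{CPS}.

For $a=1$, the cohomology ring is $\Z[s,t]/\big(s(s+t),\,t(2s+t)\big)$. In the basis $x=s+t$, $y=s$, the relations become $xy=0$ and $x^2=y^2$. The intersection form is therefore definite, and $X^4_{1,1}\cong\CP^2\#\CP^2$ by \cite{OR}.
\end{example}

\begin{example}
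The weights $(s,st\,;\,t,\dots,t,s^2t)$ on $S^3\times S^{2m-1}$ give Cheeger's manifold $\CP^m\#\CP^m$; see \cite{Che,Tot}. For $m\geq2$, the computation in Example \ref{ex:X} gives $k_0=2m-2$ and $k_+=2m-1$.
\end{example}

\section{Disjoint fixed point sets}\label{sec:disjoint}

In this section we prove the lower bounds in Theorem \ref{result:main}. Let $N^m$ be a closed, connected Riemannian manifold with a Killing field $V$. Let $A$ be a component of the zero set of $V$ that has codimension two. For a field $Y$ along a unit speed geodesic $\gamma:[0,L]\to N$, write
\[
I(Y,Y)=\int_0^L|Y'|^2-R(Y,\gamma',\gamma',Y)\,dt .
\]

\begin{lemma}\label{lem:fields}
Let $\gamma:[0,L]\to N$ be a shortest geodesic from $A$ to a point outside $A$. Along $\gamma$ we have $V=b\nu$, where $\nu\perp\gamma'$ is a smooth unit field and $b>0$ on $(0,L)$. Moreover, there are fields $E_1,\dots,E_{m-2}$ that form an orthonormal basis of $\{\gamma',\nu\}^\perp$ at each time and have the following property. For every constant linear combination $E$ of them, there is a field $Y\perp\gamma'$ with
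\[
Y(0)=E(0)\in TA,\qquad Y(L)=E(L),\qquad I(Y,Y)\leq-\int_0^LR(E,\gamma',\gamma',E)\,dt .
\]
\end{lemma}

\begin{proof}
The restriction of $V$ to $\gamma$ is a Jacobi field that is orthogonal to $\gamma'$ and vanishes at $0$. Since $\nabla V$ is a non-zero skew map of the normal plane of $A$, that plane is spanned by $\gamma'(0)$ and $V'(0)$. Since $\gamma$ is minimizing, $V$ has no zero in $(0,L)$. Any zero of $V$ is simple, so $V=b\nu$ with $b$ and $\nu$ smooth on $[0,L]$.

At a zero of $b$, the Jacobi equation gives $V''=0$. The component of $V''$ orthogonal to $\nu$ at such a point is $2b'\nu'$, so $\nu'=0$ there.

Start with an orthonormal basis of $T_{\gamma(0)}A$ and extend it by solving
\[
E'=-\theta\nu,\qquad\text{where }\theta=\langle E,\nu'\rangle .
\]
This equation preserves inner products and orthogonality to $\gamma'$ and $\nu$. The function $\theta/b$ is smooth, because $\theta$ vanishes at the zeros of $b$. Define $f$ by $f'=\theta/b$ and $f(L)=0$, and put $Y=E+fV$. Then $Y$ has the required end values.

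The product $fb$ vanishes at both ends, and $\langle E',V\rangle=-b\theta=-\langle E,V'\rangle$. Integrating by parts with the Jacobi equation for $V$ gives
\begin{align*}
I(fV,fV)&=\int_0^L(f'b)^2\,dt=\int_0^L\theta^2\,dt,\\
I(E,fV)&=\int_0^Lf'\big(\langle E',V\rangle-\langle E,V'\rangle\big)\,dt=-2\int_0^L\theta^2\,dt .
\end{align*}
Also $I(E,E)=\int_0^L\theta^2-R(E,\gamma',\gamma',E)\,dt$. Adding the terms, we obtain
\[
I(Y,Y)=-\int_0^LR(E,\gamma',\gamma',E)+2\theta^2\,dt .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:frankel}
Suppose $N^m$ has $\Ric_k>0$. Let $B\subset N$ be a closed, connected, totally geodesic submanifold of codimension two that is disjoint from $A$, and suppose $V$ is tangent to $B$.
\begin{enumerate}
\item We have $k\geq m-2$.
\item If $V$ vanishes on all of $B$, then $k\geq m-1$.
\item If $\sec\geq0$ and $V$ vanishes at some point of $B$, then $k\geq m-1$.
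\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be a shortest geodesic from $A$ to $B$. Both submanifolds are totally geodesic, so $I(Y,Y)\geq0$ for every field $Y\perp\gamma'$ that is tangent to $A$ and $B$ at the ends. The parallel fields of this kind form a space of dimension at least $2(m-2)-(m-1)=m-3$. If $k\leq m-3$, then the sum of $I$ over $k$ orthonormal ones is negative. This proves Part (1).

Suppose next that $\gamma$ can be chosen to end at a zero of $V$. At $\gamma(L)$, the skew map $\nabla V$ preserves $TB$, and hence also the normal plane of $B$. This plane is therefore spanned by $\gamma'(L)$ and $\nu(L)$. So all $m-2$ fields $E_j$ of Lemma \ref{lem:fields} are tangent to $B$ at time $L$. If $k\leq m-2$, then the corresponding fields $Y_1,\dots,Y_k$ satisfy $\sum_j I(Y_j,Y_j)<0$, a contradiction. This proves Part (2).

For Part (3), we may assume that $V$ does not vanish identically on $B$. It is enough to show that the distance $d_A$ from $A$ is constant on $B$, since then $\gamma$ can be chosen to end at any point of $B$.

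Take $x\in B$ with $V(x)\neq0$, and let $\sigma:\R\to B$ be a geodesic with $\sigma(0)=x$ and $\sigma'(0)\perp V$. Then $\sigma'\perp V$ at all times, and the Jacobi field $V\circ\sigma$ has isolated zeros. We claim that $d_A\circ\sigma$ is concave.

Fix $s$, and let $\gamma$ now be a shortest geodesic from $A$ to $\sigma(s)$. Vary $\gamma$ so that its initial point moves along a geodesic of $A$ and its endpoint moves along $\sigma$. The length of the varied curves is a smooth upper support function for $d_A\circ\sigma$ at $s$.

Suppose $V(\sigma(s))\neq0$. Then the component of $\sigma'(s)$ orthogonal to $\gamma'(L)$ is also orthogonal to $\nu(L)$, so it equals $E(L)$ for a field $E$ as in Lemma \ref{lem:fields}. Choose the variation so that the normal part of its variation field is the corresponding $Y$. The support function then has second derivative $I(Y,Y)\leq0$.

Thus $d_A\circ\sigma$ is concave between consecutive zeros of $V\circ\sigma$. At a zero, the existence of a smooth upper support function forces the left derivative to be at least the right derivative. This proves the claim.

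A bounded concave function on $\R$ is constant. So $d_A$ is constant along every such $\sigma$. It is also constant along the flow of $V$, and hence it is constant near $x$ in $B$. The zero set of the Killing field $V|_B$ has codimension at least two, so its complement is connected and dense. Therefore $d_A$ is constant on $B$.
\end{proof}

We now locate the configuration of Proposition \ref{prop:frankel} inside each model.

\begin{proposition}\label{prop:lower}
If a $T$-invariant metric on $M^n=Z/H$ has $\Ric_k>0$, then $k\geq k_0$. If it also has $\sec\geq0$, then $k\geq k_+$.
\end{proposition}

\begin{proof}
Setting some of the complex coordinates of $Z$ equal to zero gives a $\widehat T$-invariant submanifold. The torus rotating those coordinates fixes this submanifold and fixes no non-zero normal vector. Its image in $M$ is therefore a union of components of a fixed point set, and so it is totally geodesic for every invariant metric. Fix an index $i$.

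Suppose first that $n_i=2a+1$, and let $z_0,\dots,z_a$ be the coordinates of this factor. Put
\[
N=\{z_2=\dots=z_a=0\}/H,\qquad A=N\cap\{z_0=0\},\qquad B=N\cap\{z_1=0\},
\]
and let $V$ be the Killing field induced by rotating $z_0$. Then $N$ has dimension $m=n-n_i+3$, and $A$ and $B$ are disjoint and connected. The bounds we want are automatic if $k\geq m$. Otherwise $N$ has $\Ric_k>0$, and Proposition \ref{prop:frankel}(1) gives $k\geq n-n_i+1$.

Let $C\subset H$ be a circle that fixes a point $w\in Z^{(i)}$. It acts freely on $S^{n_i}$, so its weight on $z_0$ is non-zero. At the point $\big((z_0,0,\dots,0),w\big)$, the generator of $C$ is thus a non-zero multiple of the field that rotates $z_0$. Hence $V$ vanishes at the corresponding point of $B$.

If $\ep_i=1$, then one circle $C$ fixes every $w$, so $V$ vanishes on all of $B$. If $\delta_i=1$, then $V$ vanishes somewhere on $B$. By Parts (2) and (3) of Proposition \ref{prop:frankel}, we have $k\geq n-n_i+1+\ep_i$ in general, and $k\geq n-n_i+1+\delta_i$ when $\sec\geq0$.

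Suppose now that $n_i=2a$, with coordinates $(z_1,\dots,z_a,x)$. Here $\ep_i=\delta_i=0$. Put $N=\{z_2=\dots=z_a=0\}/H$, which has dimension $m=n-n_i+2$. Let $A$ and $B$ be the submanifolds of $N$ given by $x=1$ and $x=-1$. The field that rotates $z_1$ vanishes on both, so Proposition \ref{prop:frankel}(2) gives $k\geq n-n_i+1$.

Taking the maximum over $i$ completes the proof.
\end{proof}

\section{Conformal deformation}\label{sec:deform}

In this section we construct the metrics in Theorem \ref{result:main}. Let $g_0$ be the metric on $M=Z/H$ induced by the product of the unit round metrics. We identify tangent vectors of $M$ with horizontal vectors $v=(v_1,\dots,v_p)$ at a point $z\in Z$. By O'Neill's formula, orthonormal vectors $u,v$ satisfy
\begin{equation}\label{eq:oneill}
\sec_{g_0}(u,v)\geq\sum_{i=1}^p|u_i\wedge v_i|^2\geq0 .
\end{equation}
For a horizontal unit vector $u$, let $\mathcal N(u)$ be the vector space of horizontal vectors $v\perp u$ with $u_i\wedge v_i=0$ for all $i$. Every unit vector $v\perp u$ with $\sec_{g_0}(u,v)=0$ lies in $\mathcal N(u)$.

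\begin{lemma}\label{lem:null}
Suppose $u_i\neq0$, and let $w$ be the projection of $z$ to $Z^{(i)}$.
\begin{enumerate}
\item If $u$ has another non-zero component, then $\dim\mathcal N(u)\leq n-n_i$.
\item Otherwise, $\mathcal N(u)$ is the normal space of the orbit $H(w)$ in $Z^{(i)}$, and
\[
\dim\mathcal N(u)=n-n_i+\dim H_w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{j:u_j\neq0\}$. Let $Z'$ be the product of the factors whose index is not in $J$, and let $z'$ be the projection of $z$ to $Z'$. The space $\mathcal N(u)\oplus\R u$ consists of the horizontal vectors $v$ with $v_j\in\R u_j$ for all $j\in J$. It maps linearly to $\bigoplus_{j\in J}\R u_j$, and the kernel is the normal space of $H(z')$ in $Z'$. By \eqref{eq:dims}, this kernel has dimension
\[
\dim Z'-\ell+\dim H_{z'}=n-\sum_{j\in J}n_j+\dim H_{z'} .
\]
If $J=\{i\}$, then $v\perp u$ forces $v_i=0$, so $\mathcal N(u)$ equals the kernel. This is Part (2).

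In general, $H_{z'}$ acts freely on the product of the factors in $J$, so $\dim H_{z'}\leq|J|$ by \eqref{eq:free}. Hence
\[
\dim\mathcal N(u)\leq n-\sum_{j\in J}n_j+2|J|-1=n-1-\sum_{j\in J}(n_j-2).
\]
Each $n_j$ is at least $3$, so the right side is at most $n-n_i$ when $|J|\geq2$.
\end{proof}

Let $\mathcal F_k$ be the compact manifold of pairs $(u,E)$, where $u$ is a $g_0$-unit tangent vector of $M$ and $E\subset u^\perp$ is a $k$-plane. Define
\[
P_0(u,E)=\sum_{j=1}^k\sec_{g_0}(u,e_j)\geq0,
\]
where $e_1,\dots,e_k$ is any orthonormal basis of $E$. If $P_0(u,E)=0$, then $E\subset\mathcal N(u)$ by \eqref{eq:oneill}. The next lemma shows that, for $k\geq k_0$, the zeros of $P_0$ all lie over the fixed point sets of the coordinate circles.

\begin{lemma}\label{lem:zeros}
If $k\geq k_+$, then $P_0>0$. If $k\geq k_0$ and $P_0(u,E)=0$ at $z$, then there is a complex coordinate $z_\alpha$ that vanishes at $z$ and whose coordinate line $\C_\alpha$ is contained in $E$.
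\end{lemma}

\begin{proof}
Suppose $P_0(u,E)=0$ and $u_i\neq0$. By Lemma \ref{lem:null},
\[
k\leq\dim\mathcal N(u)\leq n-n_i+\delta_i<k_+ .
\]
This proves the first statement.

If $k\geq k_0$, then also $k\geq n-n_i+1+\ep_i$. By Lemma \ref{lem:null}, this is possible only if $u_i$ is the sole non-zero component of $u$ and
\[
\dim H_w=1,\qquad\ep_i=0,\qquad E=\mathcal N(u).
\]
Because $\ep_i=0$, the identity component of $H_w$ acts non-trivially on $Z^{(i)}$. It therefore has a non-zero weight on some complex coordinate $z_\alpha$ of $Z^{(i)}$. Since it fixes $w$, that coordinate vanishes at $w$. The line $\C_\alpha$ is then tangent to $Z^{(i)}$ at $w$. It is orthogonal to $H(w)$, because this orbit lies in $\{z_\alpha=0\}$. Thus $\C_\alpha\subset\mathcal N(u)=E$.
\end{proof}

It remains to find an invariant function that is very concave along $\C_\alpha$ where $z_\alpha=0$, and whose Hessian has a fixed upper bound.

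\begin{proposition}\label{prop:deform}
Let $k_0\leq k\leq n-1$. Let $z_1,\dots,z_q$ be all the complex coordinates of $Z$, and put $\eta=1/(2k\sqrt q)$. Let $\varphi$ be the $T$-invariant function on $M$ induced by
\[
\Phi=-\sum_{\alpha=1}^q\sqrt{\eta^2+|z_\alpha|^2}.
\]
Then $g_t=e^{2t\varphi}g_0$ has $\Ric_k>0$ for all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Regard $\Phi$ as a function on the Euclidean space containing $Z$. Each of its summands $-\sqrt{\eta^2+|z_\alpha|^2}$ is smooth and concave. Where $z_\alpha=0$, the Hessian of this summand is $v\mapsto-|v_\alpha|^2/\eta$, with $v_\alpha$ the component of $v$ in $\C_\alpha$. Also $|\nabla\Phi|\leq\sqrt q$.

The second fundamental form of $Z$ satisfies $|\mathrm{II}(v,v)|\leq|v|^2$, and horizontal geodesics of $Z$ project to geodesics of $M$. So for horizontal $v$,
\begin{equation}\label{eq:hess}
\Hess\varphi(v,v)=D^2\Phi(v,v)+\langle\nabla\Phi,\mathrm{II}(v,v)\rangle\leq\sqrt q\,|v|^2-\frac1\eta\sum_{\alpha:\,z_\alpha=0}|v_\alpha|^2 .
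\end{equation}
Define a continuous function on $\mathcal F_k$ by
\[
P_1(u,E)=-k\Hess\varphi(u,u)-\trace\big(\Hess\varphi|_E\big).
\]
At a zero of $P_0$, Lemma \ref{lem:zeros} and \eqref{eq:hess} give
\[
P_1\geq\frac2\eta-2k\sqrt q=2k\sqrt q\geq 2.
\]

For $g_0$-orthonormal vectors $u,e$, the formula for a conformal change reads
\begin{align*}
e^{2t\varphi}\sec_{g_t}(u,e)=\sec_{g_0}(u,e)&-t\big(\Hess\varphi(u,u)+\Hess\varphi(e,e)\big)\\
&+t^2\big(d\varphi(u)^2+d\varphi(e)^2-|d\varphi|^2\big).
\end{align*}
Summing over an orthonormal basis of $E$ and using $|d\varphi|^2\leq q$, we get
\[
e^{2t\varphi}\sum_{j=1}^k\sec_{g_t}(u,e_j)\geq P_0+tP_1-kqt^2 .
\]
On the set $\{P_1>1\}$, the right side is positive for $0<t<1/(kq)$. On the compact set $\{P_1\leq1\}$, the function $P_0$ is bounded below by a positive constant, so the right side is again positive for small $t$. A conformal change preserves orthogonality, so this proves $\Ric_k(g_t)>0$.
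\end{proof}

\begin{proof}[Proof of Theorem \ref{result:main}]
Both conditions are necessary by Proposition \ref{prop:lower}. The condition in Part (1) is sufficient by Proposition \ref{prop:deform}. The condition in Part (2) is sufficient by \eqref{eq:oneill} and the first statement of Lemma \ref{lem:zeros}.
\end{proof}

\section{$\mathbf{Ric_k>0}$ with admissible torus symmetry}\label{sec:class}

By Theorem \ref{result:main}, a model $Z/H$ has an invariant metric with $\Ric_k>0$ precisely when
\begin{equation}\label{eq:criterion}
n_i\geq n-k+1+\ep_i\qquad\text{for all }i.
\end{equation}
We now read off Theorem \ref{result:half} and Corollary \ref{result:rank} from this criterion.

\subsection{Classification for $\mathbf{k\leq n/2}$}

\begin{proof}[Proof of Theorem \ref{result:half}]
Examples \ref{ex:product} and \ref{ex:X} show that the listed manifolds have the required metrics. The last assertion holds because $X^{4a}_{i,j}$ has $k_+=2a+1$.

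Conversely, assume \eqref{eq:criterion} with $k\leq n/2$. If $p=1$, then $M$ is a sphere or a complex projective space. If $p\geq2$, then $\ell\leq o\leq p$ gives
\[
n=\sum_i n_i-\ell\geq\sum_i(n_i-1)\geq p(n-k)+\sum_i\ep_i\geq n .
\]
Equality must hold throughout. So $p=o=\ell=2$, $n=2k$, $\ep_1=\ep_2=0$, and $n_1=n_2=k+1$. Since these dimensions are odd, $k=2a$ for some $a\geq1$.

It remains to determine the weights of $H$. Because $\ep_1=\ep_2=0$, there are independent weights $\alpha_0,\alpha_1$ on the first factor and independent weights $\beta_0,\beta_1$ on the second. By freeness, each pair $(\alpha_i,\beta_j)$ is a basis of the weight lattice. We may change the sign of any weight by conjugating its coordinate. Hence we can arrange that
\[
\alpha_1=\alpha_0+c\beta_0,\qquad\beta_1=d\alpha_0+\beta_0,\qquad cd\neq0,\qquad 1-cd=\pm1 .
\]
Thus $cd=2$. Negating $\beta_0$ and $\beta_1$ changes the signs of $c$ and $d$, and exchanging the two factors exchanges $c$ and $d$. So we may assume $(c,d)=(1,2)$.

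Any weight $\alpha$ on the first factor is determined by the two numbers $\det(\alpha,\beta_0)$ and $\det(\alpha,\beta_1)$, each of which is $\pm1$. The four solutions are $\pm\alpha_0$ and $\pm\alpha_1$. Likewise, every weight on the second factor is $\pm\beta_0$ or $\pm\beta_1$. After conjugating and reordering coordinates, the action of $H$ is \eqref{eq:X}.
\end{proof}

\subsection{Symmetry rank bound}

\begin{proof}[Proof of Corollary \ref{result:rank}]
By \eqref{eq:criterion}, each odd-dimensional factor of $Z$ has dimension at least $\mu$. Then \eqref{eq:dims} gives
\[
n\geq o\mu-\ell\geq(o-\ell)\mu=(2r-n)\mu ,
\]
which is the asserted bound.

For sharpness, let $r=\lfloor\frac n2+\frac n{2\mu}\rfloor$ and $e=2r-n$. We have $\mu\leq n$ when $n$ is odd, so $e\geq0$ in all cases. Moreover, $e\mu\leq n$ and $e\equiv n\pmod 2$. If $e=0$, take $M=S^n$. If $e\geq1$, take a product of $e-1$ copies of $S^\mu$ and one copy of $S^{n-(e-1)\mu}$. The last sphere has odd dimension at least $\mu$. This product has symmetry rank $(n+e)/2=r$, and its product metric has $\Ric_k>0$ by Example \ref{ex:product}.
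\end{proof}

\section{$\mathbf{Ric_2>0}$ with maximal symmetry rank}\label{sec:two}

Theorem \ref{result:half} covers every even-dimensional case of Theorem \ref{result:two} in which the torus has a fixed point. Only dimension six requires more. There we use the following fact, which underlies the work of Kleiner and of Searle and Yang \cite{SY} on $4$-manifolds; see \cite[Section 2]{GW}. A $3$-dimensional Alexandrov space of non-negative curvature has at most four points whose space of directions is the round sphere $S^2(\frac12)$.

\begin{lemma}\label{lem:six}
Let $T=T^3$ act effectively and without fixed points on a closed, simply connected manifold $M^6$. If it preserves a metric with $\Ric_2>0$ and a metric with $\sec\geq0$, then $M$ is diffeomorphic to $S^3\times S^3$.
\end{lemma}

\begin{proof}
Let $F$ be a component of the fixed point set of a non-trivial element of $T$. It has even codimension. If $\dim F=4$, then $F$ has positive Ricci curvature, hence finite fundamental group, and hence $\chi(F)>0$. Then $T$ would have a fixed point in $F$. So $\dim F\leq2$.

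Now consider a non-trivial isotropy group $T_x$. It is not finite, since it would then fix a $3$-dimensional orbit. It is not $2$-dimensional, since a $2$-torus acting effectively on the slice $\R^5$ contains a circle whose fixed subspace has codimension two. So $\dim T_x=1$, and the orbit of $x$ is a $2$-torus. By the first paragraph, $T_x$ acts freely on the unit sphere of the slice $\R^4$. Thus $T_x$ is a circle acting by the Hopf action.

It follows that $Q=M/T$ is a closed, simply connected topological $3$-manifold, and that the action is free over the complement $Q_0$ of a finite set of $\tau$ points. The space of directions at each of these points is $S^2(\frac12)$. The non-negatively curved metric therefore gives $\tau\leq4$.

Let $M_0$ be the preimage of $Q_0$. Its complement has codimension four, so $\pi_j(M_0)\cong\pi_j(M)$ for $j\leq2$. The homotopy sequence of the principal bundle $M_0\to Q_0$ gives
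\[
0\to\pi_2(M)\to\pi_2(Q_0)\to\Z^3\to0 .
\]
Here $\pi_2(Q_0)\cong H_2(Q_0)$ is free of rank $\max\{\tau-1,0\}$. Hence $\tau=4$ and $\pi_2(M)=0$. By Smale \cite{Sma}, a closed $2$-connected $6$-manifold is diffeomorphic to $S^6$ or to a connected sum of copies of $S^3\times S^3$. Since $\chi(M)=\chi(M^T)=0$, there is exactly one summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result:two}]
If $n$ is odd, then $M$ is diffeomorphic to $S^n$ by \cite{Mou}. Suppose $n$ is even.

For $n=4$, we have $\chi(M)>0$ because $M$ is simply connected. For $n\geq8$, it is proved in \cite{Mou} that $\Ric_2>0$ and an effective isometric torus action of rank at least $\frac n4+2$ imply $\chi(M)>0$. In both cases the torus has a fixed point. For $n=6$, either it has a fixed point or Lemma \ref{lem:six} applies.

An effective $T^{n/2}$-action with a fixed point is isotropy-maximal, so in the remaining cases the action is admissible. By Theorem \ref{result:half} with $k=2$, the manifold is $S^n$, $\CP^{n/2}$, or $X^4_{1,1}=\CP^2\#\CP^2$. The same theorem shows that the last one occurs, and that it has no invariant metric with both $\Ric_2>0$ and $\sec\geq0$.

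The standard metrics on $S^n$ and $\CP^{n/2}$ satisfy both curvature conditions. So does the normal homogeneous metric on $S^3\times S^3=(S^3\times S^3\times S^3)/\Delta S^3$, which is invariant under an effective $T^3$-action \cite[Example 2.3]{Mou}.
\end{proof}

\end{document}
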